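\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}
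\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Two freezing windows in 2D frozen percolation\\ with modified boundary rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In diameter-frozen percolation on the triangular lattice, a cluster stops growing once its diameter reaches $N$. Van den Berg and Nolin showed that if the vertices next to a frozen cluster keep evolving, then with probability bounded away from $0$ the origin freezes at a time close to $1$. They asked whether clusters also freeze at intermediate times, and whether microscopic clusters have positive density.

We answer both questions in the negative. With high probability, all freezing in a box of size of order $N$ takes place in two windows of width $N^{-3/4+o(1)}$, one around $p_c$ and one just before time $1$. We identify the exact scale of the freezing time of the origin, and show that on this scale every subsequential limit law is equivalent to Lebesgue measure. We also prove that the number of frozen clusters in the box is tight, and that the final cluster of the origin has volume of order $N^2$.
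\end{abstract}

\section{Introduction}

\subsection{Frozen percolation}

Some random growth processes settle near a critical point although no parameter has been tuned to put them there. This is known as self-organized criticality, and frozen percolation is one of the models where it can be studied rigorously. Aldous \cite{Al} introduced the model on the binary tree, with clusters that stop growing when they become infinite. In the plane, one stops a cluster when its size reaches a large value $N$. One must then decide how size is measured, and what happens to the vertices next to a frozen cluster. We measure size by the diameter, and we use the rule of van den Berg and Nolin \cite{BN}, under which these vertices keep evolving. They discovered that criticality is then partly lost. We determine at which times this happens.

Let $\TT$ be the triangular lattice, with vertex set $V=\ZZ+e^{i\pi/3}\ZZ$. Distances and diameters refer to the $L^\infty$ norm $\|\cdot\|$ of the plane, and $B_r=[-r,r]^2$. Let $(\tau_v)_{v\in V}$ be independent and uniform on $[0,1]$. A vertex $v$ is \emph{$p$-black} if $\tau_v\le p$, and \emph{$p$-white} otherwise. This gives site percolation with parameter $p$, whose law we denote by $\PP_p$ and whose critical point is $p_c=\frac12$.

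In the \emph{modified diameter-frozen percolation process} with parameter $N$, each vertex is white, black or frozen, and all are white at time $0$. At time $\tau_v$, form the union of $v$ and the black clusters adjacent to it. If this set has diameter less than $N$, then $v$ turns black. Otherwise all its vertices become frozen for good; we then call the set a \emph{frozen cluster}, and $v$ its \emph{trigger}. Distinct frozen clusters may be adjacent. The process is a finite-range particle system, and is well defined as a function of $(\tau_v)$, see \cite{BN}. We write $\PP$ for the underlying probability, $T_v$ for the time at which $v$ freezes ($T_v=\infty$ if it never does), and $\cC_1(0)$ for the cluster, black or frozen, of the origin at time $1$.

\subsection{The two windows}

Let $\pi_4(N)$ be the critical probability of four alternating arms from the neighbors of $0$ to distance $N$, and put
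\[
w_N=\frac1{N^2\pi_4(N)},\qquad p_\lambda=p_c+\lambda w_N,\qquad q_\lambda=1-\lambda w_N .
\]
By \cite{SW}, $w_N=N^{-3/4+o(1)}$.

In the original process of \cite{BLN}, the neighbors of a frozen cluster remain white. Kiss \cite{Ki} proved that freezing in $B_{KN}$ is then confined to $[p_{-\lambda},p_\lambda]$, with probability close to $1$ when $\lambda$ is large. In particular, the probability that $0$ freezes tends to $0$. For the modified process, the main result of \cite{BN} (Theorems 1.1 and 3.1 there) is that
\begin{equation}\label{eq:BN}
\liminf_{N\to\infty}\PP\big(T_0\in(q_b,1)\big)>0\qquad\text{for every }b>0 .
\end{equation}
Its proof exhibits one scenario of positive probability, and so does not restrict what else may happen. Section 3.3 of \cite{BN} asks whether clusters freeze at times away from both $p_c$ and $1$, and whether $\liminf_N\PP(\cC_1(0)=D)>0$ for each finite connected set $D\ni0$. It also points out that Kiss's proof of tightness for the number of frozen clusters does not carry over.

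To our knowledge these questions have remained open. Other work on planar frozen percolation has dealt mostly with freezing by volume \cite{BNvol,BKN,LN}, for which the modified rule is discussed in \cite[Section 7.3]{BNff}; see \cite[Section 2.1.2]{RSY} for a recent overview. Our first result is the counterpart of Kiss's theorem for the modified process.

\begin{theorem}\label{thm:windows}
For every $K\ge1$,
\[
\lim_{\lambda\to\infty}\limsup_{N\to\infty}\PP\big(\text{some vertex of $B_{KN}$ freezes outside }[p_{-\lambda},p_\lambda]\cup[q_\lambda,q_{1/\lambda}]\big)=0 .
\]
\end{theorem}

Thus there is no freezing at intermediate times. The next result sharpens \eqref{eq:BN}, and shows that every part of the second window is used.

\begin{theorem}\label{thm:origin}
Conditionally on $T_0<\infty$, the variables $(1-T_0)/w_N$ are tight in $(0,\infty)$ as $N\to\infty$, and each subsequential limit law has the same null sets as Lebesgue measure on $(0,\infty)$. Moreover, for all $0\le a<b$,
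\[
\liminf_{N\to\infty}\PP\big(T_0\in(q_b,q_a)\big)>0 .
\]
\end{theorem}

The last result concerns the final configuration.

\begin{theorem}\label{thm:final}
\begin{itemize}
\item[(a)] For every $K\ge1$, the number of frozen clusters meeting $B_{KN}$ at time $1$ is tight as $N\to\infty$.
\item[(b)] We have $\lim_{\ve\to0}\liminf_{N\to\infty}\PP(|\cC_1(0)|\ge\ve N^2)=1$. In particular, $\PP(\cC_1(0)=D)\to0$ for every finite set $D$.
\end{itemize}
\end{theorem}

\subsection{Organization of the paper}

Our plan is modelled on that of \cite{Ki}. Since few clusters freeze, there is a long near-critical time interval without freezing. One shows that the ``chambers'' left between the frozen clusters are thick, and that their diameters are not close to $N$. A chamber of diameter at least $N$ would therefore have caused freezing during that interval. Under the modified rule, chambers have no permanent white walls. Their role is taken by the rare vertices that are still white at time $q_\Lambda$, for $\Lambda$ large.

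Section \ref{sec:prelim} recalls facts about independent percolation. In Section \ref{sec:passage} we show that any two large clusters that touch do so at so many vertices that one of these is still white at time $q_\Lambda$. Section \ref{sec:grey} gives arm estimates that hold whatever the process does inside the two windows. The theorems are proved in Section \ref{sec:frozen}.

\section{Preliminary: independent percolation}\label{sec:prelim}

\subsection{Setting and notations}

We identify a subset of the plane with the vertices it contains, and a vertex with its hexagon in the dual lattice. For $z\in V$, let $B_r(z)=z+B_r$ and $A_{r,R}(z)=B_R(z)\setminus B_r(z)$; we omit $z$ when $z=0$. A \emph{crossing} of $A_{r,R}(z)$ is a path in it from a neighbor of $B_r(z)$ to a neighbor of $V\setminus B_R(z)$. Arms are disjoint monochromatic crossings, and $\pi_4(r,R)$ is the critical probability of four alternating arms in $A_{r,R}$. Thus $\pi_4(R)=\pi_4(0,R)$, and we set $\pi_4(r,R)=1$ if $R<2r$.

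A path may consist of one vertex. Clusters \emph{of} a set $A$ are defined using paths in $A$. An \emph{$r$-grid} of a set is a maximal subset whose vertices are at mutual distances greater than $r$.

We use planar duality together with Menger's theorem, in the following form. In a topological rectangle, the maximal number of disjoint white paths between two opposite sides equals the minimal number of white vertices on a path between the other two sides. In an annulus, the same relation holds between white crossings and circuits around the hole.

Constants $c,C>0$ may depend on $\lambda$ and $K$, but on nothing else unless this is indicated. We always take $N$ large in terms of all other parameters.

\subsection{Critical and near-critical percolation}

Fix $\lambda>0$. In (i)--(iii), the bounds are uniform in $p\in[p_{-2\lambda},p_{2\lambda}]$, and $\beta\in(0,1)$ is a universal constant.

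\begin{itemize}
\item[(i)] \emph{Russo--Seymour--Welsh (RSW) bounds.} A rectangle of fixed shape and of size at most $N$ is crossed, in either direction and by either color, with $\PP_p$-probability bounded below.

\item[(ii)] \emph{Four arms.} For $R\le N$, the $\PP_p$-probability of four alternating arms in $A_{r,R}$ is at most $C\pi_4(r,R)$. Moreover $\pi_4(r,r')\pi_4(r',R)\le C\pi_4(r,R)$ for $r\le r'\le R$, and $\pi_4(r,R)\ge c(r/R)^{2-\beta}$ for $1\le r\le R$. Hence
\begin{equation}\label{eq:four}
r^2\pi_4(r)\,w_N\le C(r/N)^\beta\qquad(1\le r\le N).
\end{equation}

\item[(iii)] \emph{Other arm events.} Let $0<a<b\le1$. For large $N$, the following events in $A_{aN,bN}$ have $\PP_p$-probability at most $C(a/b)^\alpha$:
\begin{center}
\begin{tabular}{ll}
one arm & $\alpha=\beta$,\\
six arms, colored black, white, white, black, white, white & $\alpha=2+\beta$,\\
two white arms in a half-plane & $\alpha=1$,\\
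three alternating arms in a half-plane & $\alpha=2$.
\end{tabular}
\end{center}
Here the half-plane is bounded by one of the coordinate axes.

\item[(iv)] \emph{Leaving the critical window.} For all $K,\eta>0$, the probability that $B_{KN}$ meets a $p_{-\lambda}$-black or a $p_\lambda$-white path of diameter at least $\eta N$ tends to $0$ as $N\to\infty$ and then $\lambda\to\infty$.
\end{itemize}

These facts belong to Kesten's near-critical theory \cite{Ke}; see \cite{No}, in particular Propositions 17 and 34, Theorems 24 and 27, and Lemma 39. At $p_c$, the last three bounds in (iii) come from the universal five-arm and half-plane exponents and Reimer's inequality. Their transfer to the critical window, half-plane events included, is also stated in \cite[Section 2.2]{Ki}.

\subsection{Additional results}

We quote the following consequence of \cite[Lemma 3.3]{BN}.

\begin{lemma}\label{lem:BN}
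There is $\delta_0=\delta_0(\lambda)>0$ such that, for $1\le\ell\le N$, the following event $\Gamma_\ell$ has $\PP_{p_{-\lambda}}$-probability at least $\delta_0$. The rectangle $[-\ell,\ell]\times[-3\ell,3\ell]$ has a white vertical crossing, and at least $\delta_0\ell^2\pi_4(\ell)$ white vertices of $B_\ell$ have neighbors joined, by black paths in $[-3\ell,3\ell]\times[-\ell,\ell]$, to the left and to the right side of this second rectangle.
\end{lemma}

For an annulus $A$, let $Z(A)$ be the maximal number of disjoint $p_{-\lambda}$-white crossings. By RSW and the BK inequality, $Z(A_{aN,bN})$ is tight as $N\to\infty$, for fixed $0<a<b\le1$.

\begin{lemma}\label{lem:count}
Suppose that $k$ disjoint sets each contain a crossing of $A$, and that no $p_{-\lambda}$-black path in $A$ meets two of them. Then $k\le2Z(A)+1$.
\end{lemma}

\begin{proof}
Some circuit around the hole consists of $Z(A)$ white vertices and at most $Z(A)+1$ black paths. Each of the sets meets one of these pieces, and no piece meets two of the sets.
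\end{proof}

\section{Passage sites between large clusters}\label{sec:passage}

A \emph{passage site} between two distinct black clusters of a box is a vertex of the box adjacent to both. Lemma \ref{lem:BN} produces many passage sites with positive probability. We need them with probability close to $1$, for all pairs of large clusters that touch. (The related lower tail of the number of pivotal sites for a box crossing is discussed in \cite{GPS10}.)

\begin{proposition}\label{prop:contact}
Let $\lambda,\ve>0$, $\eta\in(0,1]$ and $n=\eta N$. There is $\kappa>0$ such that, for large $N$, the following has $\PP_{p_{-\lambda}}$-probability at least $1-\ve$. Any two distinct black clusters of $B_{3n}$ that both leave $B_{2n}$, and have a passage site in $B_n$, have more than $\kappa/w_N$ passage sites.
\end{proposition}

\begin{proof}
We use a multi-valued map argument: a bad configuration can be modified at many scales, and the outcome nearly determines the modification. Write $P=\PP_{p_{-\lambda}}$. Let $J$ be a large integer, and for $1\le j\le J$ let $r_j=8^{-j}n$ and $\ell_j=r_j/20$. Put
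\[
\kappa=\tfrac12\delta_0(\eta8^{-J}/20)^2,\qquad m=\kappa/w_N,
\]
so that $m<\delta_0\ell_j^2\pi_4(\ell_j)$ for all $j\le J$. Let $\cB$ be the event that two clusters as in the statement have a passage site $v\in B_n$, but at most $m$ passage sites in all. It suffices to prove that
\begin{equation}\label{eq:bad}
P(\cB)\le2^{-J}+C/J .
\end{equation}

\emph{Step 1: regular annuli.} The \emph{tips} of $A_{r,2r}(z)$ are the inner endpoints of the black--white interfaces that cross it. Call the annulus \emph{regular} if its tips are at mutual distances at least $\zeta r$. A tip within $\zeta^{1/3}r$ of a corner of $B_r(z)$ gives an arm from scale $\zeta^{1/3}r$ to scale $r$. Two tips within $\zeta r$ of each other elsewhere give three alternating half-plane arms from scale $\zeta r$ to scale $\zeta^{1/3}r$, at one of $O(1/\zeta)$ locations. By (iii), for $r=r_j$ the annulus is irregular with probability at most $\theta=C(\zeta^{\beta/3}+\zeta^{1/3})$.

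Let $G_j$ be an $(r_j/2)$-grid of $B_n$. For $v\in B_n$, choose $z_j(v)\in G_j$ within $r_j/2$ of $v$. The $J$ annuli $A_{r_j,2r_j}(z_j(v))$ are disjoint, and as $v$ varies there are at most $C_0^J$ sequences $(z_j(v))_{j\le J}$, with $C_0$ universal. So the probability that at least half of these annuli are irregular for some $v$ is at most $(2C_0\theta^{1/2})^J$. We fix $\zeta=\zeta(\lambda)$ so that this is at most $2^{-J}$.

For $z\in G_j$, let $\cB_{j,z}$ be the event that $A_{r_j,2r_j}(z)$ is regular and $\cB$ occurs with $v\in B_{r_j/2}(z)$. Then
\begin{equation}\label{eq:many}
\sum_{j\le J}\sum_{z\in G_j}P(\cB_{j,z})\ge\frac J2\big(P(\cB)-2^{-J}\big).
\end{equation}

\emph{Step 2: resampling.} Fix $j$ and $z\in G_j$. Write $r=r_j$ and $\ell=\ell_j$, and let $z^\pm$ be vertices nearest to $z\pm ir/2$. Let $\cG_{j,z}$ be the event that two distinct black clusters of $B_{3n}$, of diameter at least $n/2$, have at most $m$ passage sites outside $B_{3r}(z)$, and more than $m$ in each of $B_\ell(z^+)$ and $B_\ell(z^-)$. We claim that
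\begin{equation}\label{eq:surgery}
P(\cG_{j,z})\ge cP(\cB_{j,z}).
\end{equation}

We use the exploration by faces of \cite{GPS13}. In a configuration $\omega$, reveal the vertices along the outer boundary of $A_{r,2r}(z)$. Follow each interface starting there, revealing the hexagons on both sides, until it returns to the outer boundary or arrives at $B_r(z)$. Let $\Omega$ be the component of unrevealed vertices containing $B_r(z)$.

Each revealed vertex is joined to the outer boundary by a revealed path of its own color. Hence $\Omega$ is simply connected. Also, the color along its boundary changes only at the tips: an interface leaving $\Omega$ between two revealed hexagons is trapped between two such paths, so it is one of those we followed. The tips therefore cut the boundary of $\Omega$ into monochromatic paths, the \emph{faces}, whose colors alternate. They also cut the boundary of $B_r(z)$ into arcs, one for each face. A path from $B_r(z)$ that crosses the boundary of $B_r(z)$ through only one arc can first leave $\Omega$ only through the corresponding face.

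Let $\omega'$ be an independent copy of $\omega$, and let $\tilde\omega$ equal $\omega'$ on $\Omega$ and $\omega$ elsewhere. Then $\tilde\omega$ has law $P$. Suppose that $\omega\in\cB_{j,z}$, with clusters $\cC^1$ and $\cC^2$. Each $\cC^k$ runs from outside $B_{2n}$ into $B_r(z)$. It therefore contains a black face $f^k$ that is joined to $B_{3n}\setminus B_{2n}$ by a black path avoiding $\Omega$, and $f^1\ne f^2$. We ask the following of $\omega'$.
\begin{itemize}
\item The translates of $\Gamma_\ell$ by $z^+$ and by $z^-$ occur, and their two white crossings are joined by a white path in $B_r(z)$.
\item The rectangle $z+[-3\ell+1,-2\ell]\times[-r/2-2\ell,r/2+2\ell]$ has a black vertical crossing. This crossing is joined to the boundary of $B_{2r}(z)$ by a black path that uses only the arc of $f^1$. The same holds for the symmetric rectangle on the right, with $f^2$.
\item For each white face, the two white crossings are joined to the boundary of $B_{2r}(z)$ by a white path that uses only the arc of this face.
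\end{itemize}
These connections can be drawn in corridors with no overlap between the two colors. Indeed, $f^1$ and $f^2$ split the white faces into two groups; one group is joined to the top of the upper white crossing, and the other to the bottom of the lower one. By regularity, each arc contains a segment from a fixed subdivision of the boundary of $B_r(z)$ into $O(1/\zeta)$ segments. So, after rescaling by $r$, a finite list of corridor systems, depending only on $\zeta$, is enough.

Condition on the squares $B_\ell(z^\pm)$, and reverse the colors in the white corridors and in the remainder of the vertical rectangles of the two copies of $\Gamma_\ell$. All the required crossing events become increasing. Harris' inequality, RSW and Lemma \ref{lem:BN} then show that $\omega'$ meets our requirements with probability at least $c=c(\lambda)$, given $\omega$.

When it does, $\tilde\omega$ has a connected white subset of $\Omega$ touching all the white faces. Each excursion of a black path into $\Omega$ then starts and ends on the same face, and can be replaced by a piece of that face. Thus vertices outside $\Omega$ that are connected in $\tilde\omega$ were already connected in $\omega$. It follows that the clusters $\tilde\cC^k$ of $f^k$ in $\tilde\omega$ are distinct, and that $\tilde\cC^k\setminus\Omega\subseteq\cC^k$. They have diameter at least $n/2$, and at most $m$ passage sites outside $B_{3r}(z)$. Each copy of $\Gamma_\ell$ gives them more than $m$ passage sites. So $\tilde\omega\in\cG_{j,z}$, which proves \eqref{eq:surgery}.

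\emph{Step 3: counting.} Suppose that one pair of clusters realizes both $\cG_{j,z}$ and $\cG_{j',z'}$. Then $B_{3r_{j'}}(z')$ meets both boxes $B_{\ell_j}(z^\pm)$. Hence $6r_{j'}\ge\frac45r_j$, which forces $j'\le j$. By symmetry $j'=j$, and then $\|z-z'\|\le4r_j$. Each pair thus realizes a bounded number of the events. By RSW and BK, the number of black clusters of $B_{3n}$ with diameter at least $n/2$ has bounded second moment. Therefore $\sum_{j,z}P(\cG_{j,z})\le C$. Together with \eqref{eq:many} and \eqref{eq:surgery}, this gives \eqref{eq:bad}.
\end{proof}

Now take a second parameter $\Lambda>\lambda$. Call $v$ \emph{marked} if $\tau_v>q_\Lambda$, and let $\cM$ be the set of marked vertices. A \emph{link} is a path whose vertices are all $p_{-\lambda}$-black, except possibly for one marked vertex. We abbreviate $\limsup_{\Lambda\to\infty}\limsup_{N\to\infty}$ to $\limsup_{\Lambda,N}$.

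\begin{corollary}\label{cor:link}
Let $\lambda>0$ and $\eta\in(0,1]$. The following holds with probability tending to $1$ as $N\to\infty$ and then $\Lambda\to\infty$. For every $v\in B_N$, and any two $p_{-\lambda}$-black paths that start at neighbors of $v$ and leave $B_{\eta N}(v)$, some link in $B_{\eta N}(v)$ meets both paths.
\end{corollary}

\begin{proof}
Cover $B_N$ by $O(\eta^{-2})$ boxes $B_n(z)$ with $n=\eta N/4$. If $v\in B_n(z)$, the initial parts of the two paths lie in clusters of $B_{3n}(z)\subseteq B_{\eta N}(v)$ that leave $B_{2n}(z)$. If these clusters coincide, we are done. Otherwise $v$ is a passage site between them, and it suffices to find a marked one. Given the $p_{-\lambda}$-black vertices, the other vertices are marked independently, each with probability at least $\Lambda w_N$. The expected number of pairs of such clusters is bounded. So by Proposition \ref{prop:contact}, the probability of failure in a given box is at most $\ve+Ce^{-\kappa\Lambda}$. Let $\Lambda\to\infty$, and then $\ve\to0$.
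\end{proof}

\section{Percolation with grey vertices}\label{sec:grey}

A vertex born inside one of the windows may join some neighboring clusters and not others, because the others are already frozen. We treat such vertices as undecided. Fix $\lambda>0$, and define two colorings according to the value of $\tau_v$:
\begin{center}
\begin{tabular}{l|ccc}
 & solid & grey & empty\\ \hline
early coloring & $[0,p_{-\lambda}]$ & $(p_{-\lambda},p_\lambda]$ & $(p_\lambda,1]$\\
late coloring & $(p_\lambda,q_\lambda]$ & $(p_{-\lambda},p_\lambda]\cup(q_\lambda,1]$ & $[0,p_{-\lambda}]$
\end{tabular}
\end{center}
The solid vertices form a percolation configuration with parameter $p_{-\lambda}$ or $p_{-2\lambda}$, and a vertex is grey with probability at most $3\lambda w_N$. A path is \emph{weak} if it contains no empty vertex. Unless we specify one, statements apply to both colorings.

\subsection{Stability}

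The argument of this subsection adapts the near-critical stability proof of Garban, Pete and Schramm \cite[Section 8]{GPS18}. We need a version in which arms may share grey vertices.

\begin{definition}
For $r\ge16$, let $\cW(z;r,R)$ be the event that $A_{r,R}(z)$ has two weak crossings, not necessarily disjoint, such that no solid path in the annulus meets both. If $R<2r$, this event holds by convention. A vertex $v$ is \emph{$R$-important} if $\cW(v;16,R)$ occurs. The annulus $A_{r,R}(z)$ is \emph{stable} if no grey vertex $v\in A_{2r,R/2}(z)$ is $\frac14\|v-z\|$-important.
\end{definition}

The event $\cW$ is inherited by concentric subannuli. Whether $v$ is important does not depend on $\tau_v$.

\begin{lemma}\label{lem:solid}
Let $r\ge16$ and $R\ge8r$. If $A=A_{r,R}(z)$ is stable, then each weak crossing $\gamma$ of $A$ meets a solid cluster of $A$ that contains a crossing of $A'=A_{2r,R/2}(z)$.
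\end{lemma}

\begin{proof}
Take the union of $\gamma$ and all the solid clusters of $A$ that it meets. Delete from this set its grey vertices in $A'$, one at a time. If a crossing of $A$ remains at the end, it contains a solid crossing of $A'$, and we are done.

Otherwise, let $v$ be the vertex whose deletion destroys the last crossing, and let $d=\|v-z\|$. Just before this deletion, a self-avoiding crossing passes through $v$. Its two halves both leave $B_{d/4}(v)\subseteq A$. A solid path in $A$ meeting both halves would still belong to our set, and would bypass $v$. So there is no such path, and $v$ is $d/4$-important. This contradicts stability.
\end{proof}

\begin{lemma}\label{lem:stab}
For $16\le r\le R\le N$,
\[
\PP(0\text{ is $R$-important})\le C\pi_4(R)\qquad\text{and}\qquad\PP(A_{r,R}\text{ is not stable})\le C(R/N)^\beta .
\]
\end{lemma}

\begin{proof}
For $i\ge4$, let $a(i,n)=\pi_4(2^i,2^n)$ and $b(i,n)=\PP(\cW(0;2^i,2^n))$. Both equal $1$ if $n\le i$. Let $\cU_j$ be the event that some grey $v\in A_{2^j,2^{j+1}}$ is $\|v\|/4$-important. It depends only on $A_{2^{j-1},2^{j+2}}$, and
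\[
\PP(\cU_j)\le C4^jw_N\,b(4,j-2).
\]

Suppose that $\cW(0;2^i,2^n)$ occurs. If no $\cU_j$ with $i<j\le n-2$ occurs, Lemma \ref{lem:solid} gives two distinct solid clusters crossing $A_{2^{i+1},2^{n-1}}$. Hence there are four arms in this annulus, alternately solid and non-solid. Otherwise, let $j$ be the least such index. Then $A_{2^i,2^{j+1}}$ is stable, so there are four alternating arms in $A_{2^{i+1},2^{j-1}}$. In addition, $\cU_j$ and $\cW(0;2^{j+2},2^n)$ occur. (Conditions on empty annuli are void.) By independence and (ii),
\[
b(i,n)\le Ca(i+1,n-1)+C\sum_{j=i+1}^{n-2}a(i+1,j-1)\,4^jw_N\,b(4,j-2)\,b(j+2,n).
\]

We show that $b(i,n)\le La(i,n)$ whenever $2^n\le\rho N$, for suitable constants $L\ge1$ and $\rho>0$. We use induction on $n$, and for fixed $n$ downward induction on $i$. Inserting the induction hypothesis in the sum, and using (ii) and \eqref{eq:four}, we get
\[
b(i,n)\le C_1a(i,n)(1+L^2\rho^\beta),
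\]
where $C_1\ge1$ depends on neither $L$ nor $\rho$. The induction closes with $L=2C_1$ and $\rho=L^{-2/\beta}$.

For $R\le\rho N$, this gives the first bound. It also gives $\PP(\cU_j)\le C(2^j/N)^\beta$, and the second bound follows by summing over $j$. Enlarging $C$ covers the range $\rho N<R\le N$.
\end{proof}

\subsection{Three arm estimates}

Let $H_r(z)$ be the half-plane $\{u:\re u\ge\re z-r\}$. We define three events in $A=A_{r,R}(z)$. The last two refer to the early coloring only.
\begin{itemize}
\item $\cT(z;r,R)$: there is a weak crossing such that all the solid clusters of $A$ that meet it lie in $H_r(z)$.
\item $\cS(z;r,R)$: there are two weak crossings such that no link in $A$ meets both.
\item $\cE(z;r,R)$: there is a weak crossing, and there is a crossing $\gamma\subseteq H_r(z)\setminus\cM$ such that all the solid clusters of $A$ that meet $\gamma$ lie in $H_r(z)$.
\end{itemize}
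They will arise, respectively, at an extreme point of a cluster, at a strait between frozen clusters, and at an extreme point of a chamber. The bounds below hold equally for half-planes facing the other three coordinate directions.

\begin{lemma}\label{lem:arms}
For $0<2\eta\le\delta\le1$,
\begin{align*}
\limsup_{N}\PP\big(\cT(0;\eta N,\delta N)\big)&\le C(\eta/\delta)^{7/4},\\
\limsup_{\Lambda,N}\PP\big(\cS(0;\eta N,\delta N)\big)&\le C(\eta/\delta)^{2+\beta/2},\\
\limsup_{\Lambda,N}\PP\big(\cE(0;\eta N,\delta N)\big)&\le C(\eta/\delta)^{1+\beta/2}.
\end{align*}
\end{lemma}

\begin{proof}
First consider one annulus $A=A_{s,Ms}$, where $M\ge100$ and $s/N\le1/M$ are fixed. Let $A'=A_{2s,Ms/2}$ and $Q=A'\cap H_{3s/2}(0)$. The set $Q$ is a topological rectangle, with an inner side, an outer side, and two \emph{straight sides} on the line $\re u=-3s/2$. Assume that $A$ is stable. For $\cS$ and $\cE$, assume also the conclusion of Corollary \ref{cor:link}, with radius $s/4$.

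\emph{The event $\cT$.} By Lemma \ref{lem:solid}, some solid cluster of $A$ lies in $H_s(0)$ and crosses $A'$. It touches neither straight side, so $Q$ contains a non-solid crossing on each side of it. By (iii), three such arms have probability at most $CM^{-2}$.

\emph{The event $\cS$.} The two weak crossings meet solid clusters of $A$ that contain crossings $\sigma_1$ and $\sigma_2$ of $A'$. These clusters are distinct. They have no common neighbor $v\in A'$, since a link in $B_{s/4}(v)\subseteq A$ would then join them, and would extend to a link between the weak crossings. So every path from $\sigma_1$ to $\sigma_2$ in $A'$ has at least two non-solid vertices. Each of the two regions between $\sigma_1$ and $\sigma_2$ therefore contains two disjoint non-solid crossings. These six arms have probability at most $CM^{-2-\beta}$.

\emph{The event $\cE$.} By Lemma \ref{lem:solid}, $A'$ has a solid crossing. We claim that $Q$ contains two disjoint non-solid crossings. If not, some self-avoiding path $\sigma\subseteq Q$ with at most one non-solid vertex joins the straight sides. It meets $\gamma$. Each solid vertex of $\sigma$ is joined to a straight side by a solid path, so it is not on $\gamma$. Hence $\sigma$ has a non-solid vertex $v\in\gamma\subseteq H_s(0)$, and both halves of $\sigma$ leave $B_{s/4}(v)$.

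Using a link in $B_{s/4}(v)$, we obtain a self-avoiding link $\sigma'$ between the straight sides. It is contained in $A_{7s/4,Ms}\cap H_{3s/2}(0)$, so it too meets $\gamma$. But neither its solid vertices nor its marked vertex can be on $\gamma$. This proves the claim. By Harris' inequality and (iii), the solid crossing and the two non-solid ones occur together with probability at most $CM^{-1-\beta}$.

Now let $\alpha$ be the exponent in the statement, which in each case is smaller than the one just found. Fix $M$ so that the bound just found is at most $\frac13M^{-\alpha}$. By Lemma \ref{lem:stab}, there is $\rho>0$ such that $A$ is unstable with probability at most $\frac13M^{-\alpha}$ when $Ms\le\rho N$. For $\Lambda$ and then $N$ large, the conclusion of Corollary \ref{cor:link} fails with probability at most $\frac13M^{-\alpha}$. So the event in $A$ has probability at most $M^{-\alpha}$.

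Each of the three events depends only on its annulus, and is inherited by concentric subannuli. It remains to multiply over the finitely many disjoint annuli given by $s=M^i\eta N$, with $i\ge0$ and $Ms\le\min(\delta,\rho)N$.
\end{proof}

\subsection{Admissible sets}

\begin{definition}
A finite connected set $D$ is \emph{admissible} if, for all adjacent $u\in D$ and $u'\notin D$, either one of $u,u'$ is grey, or $u$ is solid and $u'$ is empty.
\end{definition}

An admissible set contains every solid cluster that it meets. Consider a loop of the hexagonal lattice separating $D$ from one component of its complement. Each edge of the loop lies between some $u\in D$ and $u'\notin D$. Select $u$ if it is not empty, and otherwise select $u'$, which is then grey. Vertices selected for consecutive edges are equal or adjacent. Thus \emph{each boundary loop of $D$ is followed by a closed weak path whose solid vertices belong to $D$.}

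Fix $K\ge1$. For $0<\ve<1/100$, let $\cD_\ve$ be the event that no admissible set meeting $B_{(K+7)N}$ has diameter in $[(1-7\ve)N,N)$. Let $S_\ve$ be the set of grey $\ve N$-important vertices of $B_{(K+6)N}$. Both are determined by the coloring. By Lemma \ref{lem:stab} and \eqref{eq:four},
\begin{equation}\label{eq:S}
\EE|S_\ve|\le C\ve^{-2}.
\end{equation}

\begin{lemma}\label{lem:adm}
\begin{itemize}
\item[(a)] We have $\limsup_N\PP(\cD_\ve^c)\le C\ve^{1/2}$.
\item[(b)] Suppose that $\cD_\ve$ occurs. Let $v\in B_{(K+6)N}$, and let $D_1,\dots,D_k$ be disjoint admissible sets that are adjacent to $v$ and do not contain it. If $3\ve N\le\diam D_1<N$ and $\diam(\{v\}\cup\bigcup_iD_i)\ge N$, then $v$ is $\ve N$-important.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $D$ violate $\cD_\ve$, with its diameter attained horizontally, say. Take $z$ and $z'$ in a fixed $\ve N$-grid of $B_{(K+8)N}$, within $\ve N$ of a leftmost and a rightmost vertex of $D$. The weak path along the outer loop of $D$ shows that $\cT(z;2\ve N,N/4)$ occurs, as does its mirror image at $z'$. These two events are independent. Since $|\re(z'-z)-N|\le9\ve N$, there are $O(\ve^{-3})$ possible pairs $(z,z')$. Lemma \ref{lem:arms} gives the bound $C\ve^{-3}\ve^{7/2}$.

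(b) We have $\diam D_1<(1-7\ve)N$, so another of the sets, say $D_2$, has diameter at least $3\ve N$. The boundary loop of $D_1$ that separates it from $\{v\}\cup D_2$ passes next to $v$, and surrounds $D_1$ or $D_2$. It yields a weak crossing of $A_{16,\ve N}(v)$ whose solid vertices lie in $D_1$. Exchanging the two sets, we get one whose solid vertices lie in $D_2$. No solid path meets both.
\end{proof}

\section{Diameter-frozen percolation}\label{sec:frozen}

We return to the process. For $K\ge1$ and $\lambda>0$, define
\begin{align*}
\cQ_\lambda&=\{\text{no vertex of $B_{(K+10)N}$ freezes in }[0,p_{-\lambda}]\},\\
\cQ'_\lambda&=\{\text{no vertex of $B_{(K+10)N}$ freezes in }[0,p_{-\lambda}]\cup(p_\lambda,q_\lambda]\}.
\end{align*}
By (iv), $\liminf_N\PP(\cQ_\lambda)\to1$ as $\lambda\to\infty$. Two observations follow directly from the dynamics.
\begin{itemize}
\item[(O1)] If $u$ and $u'$ are adjacent and $T_{u'}<T_u$, then $\tau_u>T_{u'}$.
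\item[(O2)] On $\cQ_\lambda$, the vertices of a $p_{-\lambda}$-black path in $B_{(K+10)N}$ belong to a common cluster, black or frozen, at all times $t\ge p_{-\lambda}$.
\end{itemize}

\subsection{Frozen clusters and their triggers}

\begin{proof}[Proof of Theorem \ref{thm:final}(a)]
Each frozen cluster meeting $B_{KN}$ crosses one of $O(K^2)$ fixed annuli $A_{N/8,N/4}(z)$ with $z\in B_{KN}$. On $\cQ_\lambda$, (O2) and Lemma \ref{lem:count} show that at most $2Z(A)+1$ frozen clusters cross such an annulus $A$. This variable is tight for each $\lambda$, and $\lambda$ can be taken arbitrarily large.
\end{proof}

\begin{lemma}\label{lem:trigger}
Let $v$ be the trigger of a frozen cluster that meets $B_{(K+3)N}$.
\begin{itemize}
\item[(a)] In the early coloring, if $\cQ_\lambda\cap\cD_\ve$ occurs and $\tau_v\le p_\lambda$, then $v\in S_\ve$.
\item[(b)] In the late coloring, if $\cQ'_\lambda\cap\cD_\ve$ occurs and $\tau_v>q_\lambda$, then $v\in S_\ve$.
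\end{itemize}
\end{lemma}

\begin{proof}
In both cases $v$ is grey. The frozen cluster lies within distance $N+1$ of $v$, and hence in $B_{(K+6)N}$. Just before time $\tau_v$, the largest black cluster adjacent to $v$ has diameter in $[N/2-1,N)$. By Lemma \ref{lem:adm}(b), it suffices to show that each black cluster $D$ adjacent to $v$ at that moment is admissible. Let $u\in D$ and $u'\notin D$ be adjacent, so that $u'$ is white or frozen.

(a) The vertex $u$ is solid or grey. If $u'$ is white, it is grey or empty. If $u'$ is frozen, then $\tau_u>T_{u'}>p_{-\lambda}$ by (O1), so $u$ is grey.

(b) If $u'$ is white, it is grey. If it is frozen and $T_{u'}>q_\lambda$, then $u$ is grey by (O1). Otherwise $T_{u'}\in(p_{-\lambda},p_\lambda]$. Then $u'$ is grey or empty, and $u$ is solid or grey by (O1).
\end{proof}

\subsection{Geometry of the chambers}

In this subsection $\lambda$ is fixed, and we use the early coloring. Let $F$ be the set of vertices that are frozen at time $p_\lambda$. Paths in $F$ are weak, and $F\cap\cM=\emptyset$. A \emph{chamber} is a connected component of $V\setminus(F\cup\cM)$. We first show that marked vertices seal all narrow straits of $V\setminus F$.

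\begin{lemma}\label{lem:strait}
Let $\delta\in(0,1)$. Let $\cB(\eta,\delta)$ be the event that two vertices $u,u'\in F\cap B_{(K+3)N}$ with $\|u-u'\|\le\eta N$ are not connected in $(F\cup\cM)\cap B_{\delta N}(u)$. Then
\[
\lim_{\eta\to0}\limsup_{\Lambda,N}\PP\big(\cQ_\lambda\cap\cB(\eta,\delta)\big)=0 .
\]
\end{lemma}

\begin{proof}
Take $z$ within $\eta N$ of $u$, in a fixed $\eta N$-grid of $B_{(K+3)N}$. Follow paths in $F$ from $u$ and from $u'$ until they first reach the boundary of $B_{\delta N/2}(z)$. They contain two weak crossings of $A_{2\eta N,\delta N/2}(z)$.

Consider a self-avoiding link in this annulus from one crossing to the other. Its endpoints lie in $F$, so they are unmarked, and hence solid. By (O2), the whole link lies in $F\cup\cM$, which connects $u$ to $u'$. So no such link exists, and $\cS(z;2\eta N,\delta N/2)$ occurs. Lemma \ref{lem:arms} and a union bound give $C\eta^{-2}(\eta/\delta)^{2+\beta/2}$, which tends to $0$ with $\eta$.
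\end{proof}

Next we show that no chamber has diameter just above $N$. The difficulty is that the two ends of a chamber depend on each other through the freezing times.

\begin{lemma}\label{lem:diam}
Let $\cB'(\delta)$ be the event that some chamber meeting $B_{KN}$ has diameter in $[N,(1+\delta)N]$. Then
\[
\lim_{\delta\to0}\limsup_{\Lambda,N}\PP\big(\cQ_\lambda\cap\cB'(\delta)\big)=0 .
\]
\end{lemma}

\begin{proof}
Let $D$ be such a chamber. We treat the case where its diameter is attained horizontally, the vertical case being the same. Let $a$ and $b$ be a leftmost and a rightmost vertex of $D$, and put $h=N/40$. By a union bound over $O(K^2)$ boxes, we may assume that $b\in B_h(z)$ for a fixed $z\in B_{(K+2)N}$. We shall confine $\re b$ to a list of bounded length that is independent of the relevant configuration near $a$.

Fix $\theta>0$, and let $R_0=B_{4h}(z)$. Given an integer $m\ge1$, let $R_i=B_{(4-2i/m)h}(z)$ for $1\le i\le m$, and $R_{m+1}=B_h(z)$. By Theorem \ref{thm:final}(a), Lemma \ref{lem:adm}(a) and \eqref{eq:S}, we can choose $m$, then $\ve$, then $k$, so that the following event $\cG$ has probability at least $1-\theta$ for large $N$:
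\begin{itemize}
\item at most $m$ frozen clusters meet $R_0$;
\item $\cD_\ve$ occurs, and $|S_\ve|\le k$;
\item $2Z(R_i\setminus R_{i+1})+1\le k$ for $0\le i\le m$.
\end{itemize}
These choices depend on neither $\delta$ nor $\Lambda$. Fix an ordering of $V$, and use it to order families of disjoint finite sets as well.

\emph{Step 1: separating times from positions.} The \emph{type} of a vertex records whether it is solid, grey, marked, or none of these. Let $\xi_1,\dots,\xi_k$ be the values of $\tau$ at the first $k$ vertices of $S_\ve\setminus R_0$. If there are fewer than $k$, complete the list with auxiliary independent variables, uniform on $(p_{-\lambda},p_\lambda]$. The set $S_\ve$ is determined by the types. So, given all the types and $(\tau_v)_{v\in R_0}$, the $\xi_j$ are independent and uniform on $(p_{-\lambda},p_\lambda]$. Consequently
\[
\cF=\sigma\big(\xi_1,\dots,\xi_k;\ (\tau_v)_{v\in R_0};\ \text{the types in }B_{5h}(z)\big)
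\]
is independent of the types outside $B_{5h}(z)$.

Since $\ve N\le h$, the set $S_\ve\cap R_0$ is $\cF$-measurable. Append to $(\xi_j)$ the values of $\tau$ at its first $k$ vertices. This gives an $\cF$-measurable list of at most $2k$ times. By Lemma \ref{lem:trigger}(a), on $\cQ_\lambda\cap\cG$ the list contains the freezing time of every cluster that meets $R_0$ and is frozen at time $p_\lambda$.

\emph{Step 2: reconstructing the right end.} Work on $\cQ_\lambda\cap\cG$. Let $\cC^1,\dots,\cC^{m'}$ be the clusters just mentioned, with freezing times $t_1<\dots<t_{m'}$, where $m'\le m$. Put $F_0=\emptyset$ and $F_i=\cC^1\cup\dots\cup\cC^i$. The set $\cC^i\cap R_{i-1}$ is a union of components of
\[
O_i=\{u\in R_{i-1}\setminus F_{i-1}:\tau_u\le t_i\}.
\]
Each of these components reaches the boundary of $R_{i-1}$, because $\cC^i$ is connected and has diameter at least $N$. Those that meet $R_i$ therefore cross $R_{i-1}\setminus R_i$. By (O2) and Lemma \ref{lem:count}, at most $k$ components of $O_i$ cross this annulus. So $F_i\cap R_i$ can be recovered from $F_{i-1}\cap R_{i-1}$ and $\cF$, once we specify the position of $t_i$ in the list and a subset of $\{1,\dots,k\}$.

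After at most $m$ steps we know $F\cap R_m$. For the same reason as before, at most $k$ components of $R_m\setminus(F\cup\cM)$ cross $R_m\setminus R_{m+1}$. One of them contains $b$, and $\re b$ is its largest abscissa.

The number of ways to make all these specifications is bounded by some $I=I(m,k)$. Each way defines, on the whole probability space, an $\cF$-measurable abscissa of a vertex of $R_0$; we use $\re z$ when the specifications cannot be carried out. We have thus found $\cF$-measurable variables $X_1,\dots,X_I$ such that $\re b\in\{X_1,\dots,X_I\}$ on $\cQ_\lambda\cap\cG$.

\emph{Step 3: the left end.} If $\re b=X_j$, then $a$ lies in
\[
[X_j-(1+\delta)N,\,X_j-N]\times[-(K+2)N,(K+2)N].
\]
Take an $\cF$-measurable $\delta N$-grid of this rectangle. It has $O(1/\delta)$ points, and one of them, $y$, is within $\delta N$ of $a$.

The exterior vertex boundary of $D$ is a connected subset of $F\cup\cM$ that surrounds $D$ and contains a neighbor of $a$. With probability tending to $1$ as $N\to\infty$, all marked paths in $B_{(K+3)N}$ have diameter less than $\delta N$. Then $F$ meets $B_{3\delta N}(y)$, and so provides a weak crossing of $A_{3\delta N,N/4}(y)$. A path from $a$ to $b$ in $D$ provides an unmarked crossing. By (O2), each solid cluster of the annulus that meets this path lies in $D\subseteq H_{3\delta N}(y)$. Hence $\cE(y;3\delta N,N/4)$ occurs.

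For small $\delta$ and every grid point $y$, this event depends only on types outside $B_{5h}(z)$. Conditioning on $\cF$ and applying Lemma \ref{lem:arms}, we bound the $\limsup_{\Lambda,N}$ of the probability under study by
\[
\theta+CI\,\delta^{-1}\delta^{1+\beta/2}.
\]
Let $\delta\to0$, and then $\theta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:windows}}

We first show that a long pause in the critical window lasts until the second window.

\begin{proposition}\label{prop:pause}
Let $\cB(\lambda;\Lambda)$ be the event that $\cQ_\lambda$ occurs, no vertex of $B_{(K+3)N}$ freezes in $(p_\lambda,p_\Lambda]$, and some vertex of $B_{KN}$ freezes in $(p_\lambda,q_\Lambda]$. For each $\lambda>0$, we have $\limsup_{\Lambda,N}\PP(\cB(\lambda;\Lambda))=0$.
\end{proposition}

\begin{proof}
Choose $\delta<1/10$ small, then $\eta<\delta$ small, then $\Lambda$ large. By Lemmas \ref{lem:strait} and \ref{lem:diam} and by (iv), we may assume, at an arbitrarily small cost in probability, that neither $\cB'(5\delta)$ nor $\cB(\eta,\delta)$ occurs, and that all $p_\Lambda$-white paths in $B_{(K+3)N}$ have diameter less than $\eta N/2$. We show that $\cB(\lambda;\Lambda)$ is then impossible.

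A cluster that meets $B_{KN}$ and freezes in $(p_\lambda,q_\Lambda]$ lies in a chamber. This chamber has diameter at least $N$, and hence more than $(1+5\delta)N$. Grow a connected subset of it from a vertex of $B_{KN}$, until its diameter first exceeds $(1+5\delta)N$. We find in this way a path $\gamma\subseteq B_{(K+2)N}$ that avoids $F\cup\cM$, with endpoints $a,b$ satisfying, say, $\re(b-a)>(1+5\delta)N$. Let
\[
R=[\re a+2\delta N,\,\re b-2\delta N]\times[-(K+3)N,(K+3)N].
\]

A horizontal crossing of $R$ by $p_\Lambda$-black vertices outside $F$ would have diameter at least $N$. One of its vertices would then freeze in $(p_\lambda,p_\Lambda]$, which is excluded. By duality, $R$ has a vertical crossing each of whose vertices is in $F$ or is $p_\Lambda$-white. The successive visits of this crossing to $F$ are at most $\eta N$ apart, and the first and last are within $\eta N$ of the top and bottom of $R$.

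Since $\cB(\eta,\delta)$ fails, each visit can be joined to the next by a path in $F\cup\cM$ that stays within distance $\delta N$ of it. This gives a path in $F\cup\cM$ that runs from above $B_{(K+2)N}$ to below it, with all abscissas in $[\re a+\delta N,\re b-\delta N]$. It must meet $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:windows}]
Fix $\theta>0$. Choose $\lambda_0$ and $m$ so that, for large $N$ and with probability at least $1-\theta$, the event $\cQ_{\lambda_0}$ occurs and at most $m$ frozen clusters meet $B_{(K+3)N}$. By Proposition \ref{prop:pause}, we can choose successively $\lambda_1<\dots<\lambda_{m+1}$, all larger than $\lambda_0$, such that
\[
\limsup_N\PP\big(\cB(\lambda_j;\lambda_{j+1})\big)<\frac\theta{m+1}\qquad(0\le j\le m).
\]
If at most $m$ frozen clusters meet $B_{(K+3)N}$, then one of the $m+1$ intervals $(p_{\lambda_j},p_{\lambda_{j+1}}]$ contains no freezing time of this box. Also $\cQ_{\lambda_0}\subseteq\cQ_{\lambda_j}$. So with probability at least $1-2\theta$, no vertex of $B_{KN}$ freezes in $(p_{\lambda_{m+1}},q_{\lambda_{m+1}}]$. Since $K$ and $\theta$ are arbitrary,
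\begin{equation}\label{eq:gap}
\lim_{\lambda\to\infty}\liminf_{N\to\infty}\PP(\cQ'_\lambda)=1 .
\end{equation}

It remains to treat the end of the second window. We use the late coloring. Let $E\subseteq[0,\lambda)$ be a Borel set. The importance of $v$ is independent of $\tau_v$, so the expected number of $v\in S_\ve$ with $(1-\tau_v)/w_N\in E$ is at most
\[
CN^2\pi_4(\ve N)\,w_N\Leb(E)\le C\ve^{-2}\Leb(E).
\]
Lemma \ref{lem:trigger}(b) now gives
\begin{equation}\label{eq:ac}
\PP\Big(\frac{1-T_u}{w_N}\in E\text{ for some }u\in B_{KN}\Big)\le\PP\big((\cQ'_\lambda)^c\big)+\PP(\cD_\ve^c)+C\ve^{-2}\Leb(E).
\end{equation}
Take $E=[0,x]$. By \eqref{eq:gap} and Lemma \ref{lem:adm}(a), the right side is made arbitrarily small, for large $N$, by choosing $\lambda$ large, then $\ve$ small, then $x$ small. Together with \eqref{eq:gap}, this proves the theorem.
\end{proof}

\subsection{The cluster of the origin}

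\begin{proof}[Proof of Theorem \ref{thm:final}(b)]
On $\cQ'_\lambda$, if a vertex of $B_{8\ve N}$ is frozen at time $q_\lambda$, then $A_{8\ve N,N/4}$ has a $p_\lambda$-black crossing. This has probability at most $C\ve^\beta$. Since $q_\lambda\to1$, a Peierls estimate shows that each vertex of $B_{4\ve N}$ is joined to $0$ by a $q_\lambda$-black path in $B_{8\ve N}$ with probability tending to $1$, uniformly in the vertex. So with probability tending to $1$, this holds for nine tenths of these vertices.

Let $\cG_{\lambda,\ve}$ be the event that at time $q_\lambda$ the origin lies in a black cluster of diameter at least $3\ve N$ and volume at least $\ve^2N^2$. By the above and \eqref{eq:gap},
\begin{equation}\label{eq:big}
\lim_{\lambda\to\infty}\lim_{\ve\to0}\liminf_{N\to\infty}\PP(\cG_{\lambda,\ve})=1 .
\end{equation}
The result follows because this cluster is contained in $\cC_1(0)$.
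\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:origin}]
Let $\mu_N(E)=\PP((1-T_0)/w_N\in E)$ for $E\subseteq(0,\infty)$. By \eqref{eq:BN}, the total mass of $\mu_N$ is at least some $c_0>0$ for large $N$. Theorem \ref{thm:windows} and \eqref{eq:big} show that $(\mu_N)$ is tight in $(0,\infty)$. Let $\mu$ be a subsequential limit.

Cover a given bounded Lebesgue-null set by open sets $E$ of small measure, and apply \eqref{eq:ac}, choosing $\lambda$, $\ve$ and $E$ in this order. This shows that $\mu$ is absolutely continuous. For the remaining assertions, it suffices to prove that $\liminf_N\mu_N(E)>0$ for each compact $E\subset(0,\infty)$ with $\Leb(E)>0$. We do so by prescribing the times $\tau_v$ of a bounded number of vertices.

Take $K=2$ and use the late coloring. Let $O$ be the set of vertices that are black at time $q_\lambda$. Call a set $Y\subseteq B_{3N}$ of $q_\lambda$-white vertices \emph{sufficient} if the component of $0$ in $O\cup Y$ has diameter at least $N$. If $q_\lambda<T_0<\infty$, then the $q_\lambda$-white vertices of $\cC_1(0)$ form a sufficient set. By \eqref{eq:gap}, \eqref{eq:big}, Lemma \ref{lem:adm}(a) and \eqref{eq:S}, we can therefore fix $\lambda>\max E$, then $\ve$, then $m$, so that
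\[
\cQ'_\lambda\cap\cG_{\lambda,\ve}\cap\cD_\ve\cap\{|S_\ve|\le m\}\cap\{\text{a sufficient set exists}\}
\]
has probability at least $c_0/2$ for large $N$. This event is determined by $(\min(\tau_v,q_\lambda))_{v\in V}$. Condition on these variables, and suppose that the event occurs.

Choose a minimal sufficient set $Y$, and let $D\subseteq B_{5N}$ be the component of $0$ in $O\cup Y$. Then $\emptyset\ne Y\subseteq D$. We claim that $Y\subseteq S_\ve$. Let $y\in Y$, and consider an edge from a vertex $u$ of a component of $D\setminus\{y\}$ to a vertex $u'$ outside that component. If $u$ or $u'$ is $q_\lambda$-white, it is grey. Otherwise $u\in O$, and $u'$ froze in $(p_{-\lambda},p_\lambda]$; then $u'$ is grey or empty, and $u$ is solid or grey by (O1). So the components of $D\setminus\{y\}$ are admissible. By minimality of $Y$, the one containing $0$ has diameter in $[3\ve N,N)$. Lemma \ref{lem:adm}(b) proves the claim.

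List $Y$ as $y_1,\dots,y_k$ in such a way that each $y_i$ is adjacent to the component of $0$ in $O\cup\{y_1,\dots,y_{i-1}\}$. Let $y_{k+1},\dots,y_l$ be the other $q_\lambda$-white vertices of $S_\ve$, so that $l\le m$. The times $\tau_{y_i}$ are conditionally independent and uniform on $(q_\lambda,1]$. With conditional probability at least $(\Leb(E)/\lambda)^m/m!$, we have
\[
\tau_{y_1}<\dots<\tau_{y_l}\qquad\text{and}\qquad(1-\tau_{y_i})/w_N\in E\quad\text{for all }i .
\]

Suppose that this happens, and consider the first time at which a vertex of $D$ freezes. It is later than $q_\lambda$, and it is at most $\tau_{y_k}$ because $\diam D\ge N$. By Lemma \ref{lem:trigger}(b), the trigger is $y_i$ for some $i\le k$. Just before this time, the component of $0$ in $O\cup\{y_1,\dots,y_{i-1}\}$ is entirely black, and it is adjacent to $y_i$. Hence $T_0=\tau_{y_i}$. We conclude that
\[
\liminf_{N\to\infty}\mu_N(E)\ge\frac{c_0}{2\,m!}\Big(\frac{\Leb(E)}\lambda\Big)^m>0 .\qedhere
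\]
\end{proof}

\subsection{Remarks and open questions}

Both windows in Theorem \ref{thm:windows} are needed. For the second, this is \eqref{eq:BN}. For the first, note that by (iv) and duality, $B_N$ contains a $p_\lambda$-black path of diameter at least $N$ with high probability when $\lambda$ is large. The exponent $\frac34$ played no part in the proofs.

We have not shown that $\PP(T_0<\infty)$ converges, or that the limit law in Theorem \ref{thm:origin} is unique. This appears to require a scaling limit for the process, of the kind conjectured in \cite{Ki} for the original rule. Our arguments also give no rate in $\lambda$, and it would be interesting to find the tail of the limit laws at infinity.

\end{document}
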